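\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}_{0}^{\infty}}

\begin{document}

\title{Distortion of recurrent diffeomorphisms of a compact manifold: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Militon's theorem that every recurrent element of $\Diff(M)$, for $M$ a compact manifold, is distorted. It uses neither Herman's KAM theorem nor the perfectness of diffeomorphism groups. An explicit formula writes a small diffeomorphism as two commutators times an error. We repeat this on the errors, and one infinite repetition trick then turns all these approximate relations into an exact product of three commutators.
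\end{abstract}

\section{Statement of the results}

Franks and Handel \cite{FH} asked whether rotations are distorted in groups of homeomorphisms or diffeomorphisms of the circle and of the sphere. Calegari and Freedman \cite{CF} answered positively, except for the group of $C^\infty$ diffeomorphisms of the circle. Avila \cite{Av} settled that case by showing that all recurrent elements of this group are distorted, and Militon \cite{Mi} extended his theorem to all compact manifolds.

The difficult step in \cite{Av} and \cite{Mi} is local perfection: a diffeomorphism close to the identity is a product of a bounded number of commutators whose entries are controlled. It is deduced from Herman's linearization theorem for circle diffeomorphisms. In higher dimension one needs this with parameters, together with the decomposition along foliations of Haller and Teichmann \cite{HT}. The later treatments of local perfection \cite{HRT,EM,EN} also rest on Herman's theorem, as does Mann's short proof \cite{Mn} of Thurston's perfectness theorem \cite{Th}. The other route to perfectness, due to Mather and Epstein \cite{Ma2,Ep}, uses a rolling-up construction and a fixed point theorem.

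This note removes these ingredients. The point is that the commutator equation only has to be solved approximately, because the construction which produces distortion also absorbs the errors. The approximate solution is given by a pointwise formula. Thus there are no small divisors, smoothing operators or foliations, and all dimensions are treated at once. Beyond calculus, we quote only the interpolation inequality between $C^r$ norms.

Several ideas are borrowed. The reduction to Lemma 1 is that of Avila and Militon. Placing a sequence of maps in disjoint shrinking balls goes back to Anderson \cite{An} and Mather \cite{Ma1}. It is used to bound word lengths in \cite{CF,Av,Mi}, and our Lemma 2 is close to the version of Le Roux and Mann \cite{LM}. Gathering infinitely many successive corrections into finitely many commutators is a device of Fathi \cite{Fa} for measure-preserving transformations, and of Fack \cite{Fk} and de la Harpe and Skandalis \cite{HS} for $C^*$-algebras. Playing a decreasing $C^0$ norm against increasing $C^r$ norms is standard in Newton-type iterations. The contribution of this note is Lemma 3, and the observation that with these devices it suffices for local perfection.

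\section{Results}

We first fix the terminology. We write $[f,g]=fgf^{-1}g^{-1}$.

\begin{definition}
For a finite subset $S$ of a group, $l_S$ denotes the word length in the letters $S\cup S^{-1}$ on the subgroup $\langle S\rangle$. An element $g$ is distorted if, for some finite $S$, we have $g\in\langle S\rangle$ and $l_S(g^n)/n\to0$.
\end{definition}

By subadditivity the sequence $l_S(g^n)/n$ converges, so it is enough to test this on a subsequence.

For a manifold $M$, let $\Diff(M)$ be the group of $C^\infty$ diffeomorphisms joined to the identity by a compactly supported isotopy. When $M$ is compact, $d_\infty$ is a distance defining the $C^\infty$ topology. As in \cite{Mi}, manifolds have no boundary; a remark in Section 6 covers the other case.

\begin{definition}
An element $f$ of $\Diff(M)$ is recurrent if
\[\liminf_{n\to+\infty}d_\infty(f^n,\Id)=0.\]
\end{definition}

\begin{theorem}[Avila, Militon]
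For every compact manifold $M$, the recurrent elements of $\Diff(M)$ are distorted.
\end{theorem}

Let $N\geq1$ be the dimension of $M$. For a smooth compactly supported map $u:\R^N\to\R^N$, put $\|u\|_r=\max_{0\le k\le r}\sup\|D^ku\|$. For $f=\Id+u$, put $|f|_r=\|u\|_r$. If $|f|_1<1$, then $f\in\Diff(\R^N)$, by the isotopy $\Id+tu$. For a compact set $K\subset\R^N$, let $G(K)$ be the group of smooth diffeomorphisms of $\R^N$ supported in $K$, with the $C^\infty$ topology. Finally, let $Q=[0,1]^N$.

We will prove local perfection in the following form. As in \cite{HT,HRT}, one entry of each commutator is fixed.

\begin{theorem}
There exist a closed ball $B$, elements $\gamma_0,\gamma_1,\gamma_2$ of $\Diff(\R^N)$ supported in $B$, a neighbourhood $\Omega$ of $\Id$ in $G(Q)$ and maps $\alpha_0,\alpha_1,\alpha_2:\Omega\to G(B)$ such that $\alpha_i(h)\to\Id$ as $h\to\Id$, and
\[
\forall h\in\Omega,\quad h=[\alpha_0(h),\gamma_0]\,[\alpha_1(h),\gamma_1]\,[\alpha_2(h),\gamma_2].
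\]
\end{theorem}

\section{Proof of Theorem 1}

The theorem follows from the next lemma, which is Lemma 1 of \cite{Mi} with a linear bound. It is proved in Section 4.

\begin{lemma}
Let $M$ be a compact manifold. There exist a constant $C$ and positive numbers $(\epsilon_n)_{n\ge0}$ with the following property. If $h_n\in\Diff(M)$ and $d_\infty(h_n,\Id)<\epsilon_n$ for all $n$, then there is a finite set $S\subset\Diff(M)$ such that, for all $n$,
\[h_n\in\langle S\rangle\quad\text{and}\quad l_S(h_n)\le C(n+1).\]
\end{lemma}

\begin{proof}[Proof of Theorem 1]
Let $f$ be recurrent. Choose $p(n)\ge(n+1)^2$ with $d_\infty(f^{p(n)},\Id)<\epsilon_n$. Apply the lemma to $h_n=f^{p(n)}$ and add $f$ to $S$. Then $l_S(f^{p(n)})/p(n)\le C/(n+1)$, which tends to $0$.
\end{proof}

\section{Proof of Lemma 1}

We begin with a construction that will be used twice, here and in Section 5.

Let $B\subset\R^N$ be a closed ball of radius $R$, and let $q$ be a point at distance $4R$ from its centre. Choose $\varphi\in\Diff(\R^N)$ which agrees with the homothety $H(x)=q+\frac12(x-q)$ on the closed ball of centre $q$ and radius $5R$. The balls $\varphi^n(B)$, $n\ge0$, are pairwise disjoint.

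For a sequence $a=(a_n)_{n\ge0}$ in $G(B)$, let $\sigma(a)$ be the bijection of $\R^N$ equal to $\varphi^na_n\varphi^{-n}$ on $\varphi^n(B)$ for each $n$, and to the identity elsewhere. It is supported in the support of $\varphi$. By construction, $\sigma$ is a group homomorphism for the termwise product of sequences, and
\begin{equation}\label{shift}
\sigma\big((a_n)_{n\ge0}\big)=a_0\,\varphi\,\sigma\big((a_{n+1})_{n\ge0}\big)\,\varphi^{-1}.
\end{equation}
Call $a$ \emph{small} if $\sum_n2^{nr}|a_n|_r$ is finite for every $r$ and is less than $1$ for $r=1$.

\begin{lemma}
If $a$ is small, then $\sigma(a)\in\Diff(\R^N)$ and $|\sigma(a)|_r\le\sum_n2^{nr}|a_n|_r$ for every $r$. Moreover, for all $\gamma\in G(B)$ and $n\ge0$,
\[
[a_n,\gamma]=[\varphi^{-n}\sigma(a)\varphi^n,\gamma].
\]
\end{lemma}

\begin{proof}
We have $\sigma(a)-\Id=\sum_n2^{-n}(a_n-\Id)\circ H^{-n}$, and the $C^r$ norm of the $n$-th term is at most $2^{nr}|a_n|_r$. This gives the first assertion. Next, $\varphi^{-n}\sigma(a)\varphi^n$ agrees with $a_n$ on $B$, so it equals $a_ne$ where $e$ is the identity on $B$. As $e$ commutes with $\gamma$, we get $[a_ne,\gamma]=[a_n,\gamma]$.
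\end{proof}

\begin{proof}[Proof of Lemma 1, assuming Theorem 2]
Choose embeddings $\psi_1,\dots,\psi_m$ of $\R^N$ in $M$ such that the sets $\psi_k((0,1)^N)$ cover $M$. Conjugating by $\psi_k$ and extending by the identity defines a homomorphism $\Psi_k:\Diff(\R^N)\to\Diff(M)$.

We recall the usual fragmentation. Take a partition of unity $(\rho_k)$ subordinate to this cover, and a Riemannian metric. For $h$ close to $\Id$ and $0\le k\le m$, set
\[
F_k(x)=\exp_x\big((\rho_1(x)+\dots+\rho_k(x))\exp_x^{-1}h(x)\big).
\]
These maps tend to $\Id$ with $h$, so they are diffeomorphisms when $h$ is close enough to $\Id$. We have $F_0=\Id$ and $F_m=h$, and $F_{k-1}^{-1}F_k$ is supported in the support of $\rho_k$. Hence
\[
h=\Psi_1(f_1(h))\cdots\Psi_m(f_m(h)),
\]
where $f_k(h)\in G(Q)$ tends to $\Id$ as $h\to\Id$.

Take $B$, $\Omega$, $\gamma_i$, $\alpha_i$ from Theorem 2, and let $\varphi$, $\sigma$ be associated with $B$. Choose $\epsilon_n$ so that, when $d_\infty(h,\Id)<\epsilon_n$, all the $f_k(h)$ are defined, lie in $\Omega$ and satisfy
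\[|\alpha_i(f_k(h))|_{n+1}\le2^{-(n+1)^2}\qquad(i=0,1,2).\]
If $(h_n)$ is as in the statement, the sequences $(\alpha_i(f_k(h_n)))_{n\geq0}$ are then small. Let $A_{k,i}$ be their images under $\sigma$. Theorem 2 and Lemma 2 give
\[
h_n=\prod_{k=1}^m\ \prod_{i=0}^2\Psi_k\big([\varphi^{-n}A_{k,i}\,\varphi^n,\gamma_i]\big).
\]
This is a word of length at most $12m(n+1)$ in the finitely many elements $\Psi_k(\varphi)$, $\Psi_k(\gamma_i)$ and $\Psi_k(A_{k,i})$.
\end{proof}

\section{Proof of Theorem 2}

From now on, $C$ and $C_r$ denote constants which may depend on $N$ and on the order $r$ of differentiation, but not on $h$, $\delta$ or $n$. We use the classical interpolation inequality (see \cite[Appendix A]{Ho}): for integers $0\le s\le k\le r$ with $k=(1-\theta)s+\theta r$,
\begin{equation}\label{interp}
\|u\|_k\le C_r\,\|u\|_s^{1-\theta}\,\|u\|_r^{\theta}.
\end{equation}

Fix a smooth compactly supported function $\chi$ equal to $1$ on $Q$, and let $e_1$ be the first basis vector of $\R^N$. For $i\in\{0,1\}$ and small $\delta>0$, put
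\[
g_{i,\delta}(x)=x-\delta\,\chi(x)\,(x_1-i)\,e_1 .
\]
This diffeomorphism squeezes $Q$ slightly towards its face $\{x_1=i\}$, and $|g_{i,\delta}|_r\le C_r\delta$. The following lemma is proved in Section 6.

\begin{lemma}
There exists $\delta_*\in(0,1)$ such that, for $0<\delta\le\delta_*$, every $h\in G(Q)$ with $|h|_2\le\delta^3$ can be written
\[
h=[a_0,g_{0,\delta}]\,[a_1,g_{1,\delta}]\,h',
\]
where $a_0,a_1,h'\in G(Q)$ satisfy
\[
|h'|_0\le C\delta^4\qquad\text{and}\qquad |a_0|_r,\ |a_1|_r,\ |h'|_r\le C_r\,\delta^{-1}|h|_r\quad\text{for all }r.
\]
\end{lemma}

\begin{proof}[Proof of Theorem 2]
Let $\varphi$ and $\sigma$ be associated with a closed ball containing the support of $\chi$. Put $\delta_{n+1}=\delta_n^{5/4}$, where $\delta_0\le\delta_*$ is fixed so that the two sequences $(g_{i,\delta_n})_{n\ge0}$ are small.

Let $h_0=h\in G(Q)$. As long as $|h_n|_2\le\delta_n^3$, Lemma 3 defines $a_{0,n}$, $a_{1,n}$ and $h_{n+1}$ with
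\begin{equation}\label{step}
h_n=[a_{0,n},g_{0,\delta_n}]\,[a_{1,n},g_{1,\delta_n}]\,h_{n+1}.
\end{equation}
We show that, for $h$ close to $\Id$, this process never stops and the $h_n$ tend rapidly to $\Id$. At each step,
\[
\delta_{n+1}^5|h_{n+1}|_r\le C_r\,\delta_n^{1/4}\cdot\delta_n^5|h_n|_r .
\]
For given $r$, only finitely many of the factors $C_r\delta_n^{1/4}$ exceed $1$. So, whenever $n\ge1$ and $h_n$ is defined, we have with new constants
\[
|h_n|_r\le C_r\,|h|_r\,\delta_n^{-5}
\qquad\text{and}\qquad
|h_n|_0\le C\delta_{n-1}^4=C\delta_n^{16/5}.
\]
Apply (\ref{interp}) with $s=0$ and $r=41k$. Since $\frac{40}{41}\cdot\frac{16}{5}-\frac{5}{41}=3$, we obtain
\begin{equation}\label{decay}
|h_n|_k\le\eta_k(h)\,\delta_n^3,
\qquad\text{where}\quad
\eta_k(h)=\max\big(C_k|h|_{41k}^{1/41},\ \delta_0^{-3}|h|_k\big).
\end{equation}
The second term in the maximum takes care of $n=0$. Each $\eta_k(h)$ tends to $0$ as $h\to\Id$. If $\eta_2(h)\le1$, then (\ref{decay}) with $k=2$ allows the next step to be performed, so $h_n$ is defined for all $n$. By Lemma 3, we also have
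\[|a_{i,n}|_k\le C_k\,\eta_k(h)\,\delta_n^2.\]

The sums $\sum_n2^{nk}\delta_n^2$ are finite. Hence, for $h$ in a neighbourhood $\Omega$ of $\Id$, the sequences $(a_{0,n})$, $(a_{1,n})$ and $(h_{n+1})$ are small. Set
\[
\alpha_i=\sigma\big((a_{i,n})\big),\quad \gamma_i=\sigma\big((g_{i,\delta_n})\big)\quad(i=0,1),
\qquad
\alpha_2=\sigma\big((h_{n+1})\big),\quad\gamma_2=\varphi .
\]
By Lemma 2, these maps belong to $\Diff(\R^N)$, and the $\alpha_i$ tend to $\Id$ with $h$. The $\gamma_i$ do not depend on $h$. All six maps are supported in any ball $B$ containing the support of $\varphi$.

Now apply the homomorphism $\sigma$ to the relations (\ref{step}), and use (\ref{shift}) on the left-hand side:
\[
h\,\varphi\,\alpha_2\,\varphi^{-1}=[\alpha_0,\gamma_0]\,[\alpha_1,\gamma_1]\,\alpha_2 .
\]
This says that $h=[\alpha_0,\gamma_0]\,[\alpha_1,\gamma_1]\,[\alpha_2,\gamma_2]$.
\end{proof}

\section{Proof of Lemma 3}

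We need the standard estimates for composition and inversion, whose proof is recalled in the appendix: if $|f|_1,|g|_1\le\frac12$, then
\begin{equation}\label{tame}
|fg|_r\le C_r(|f|_r+|g|_r)\qquad\text{and}\qquad|f^{-1}|_r\le C_r|f|_r .
\end{equation}

Let $P$ be the projection $x\mapsto x_1e_1$. For any smooth $w:\R^N\to\R^N$, the maps $v_0=(1-x_1)w$ and $v_1=x_1w$ satisfy
\begin{equation}\label{lie}
\sum_{i=0}^1\big(Pv_i-(x_1-i)\,\partial_1v_i\big)=w+Pw .
\end{equation}
Indeed, $x_1\partial_1v_0+(x_1-1)\partial_1v_1=-x_1w+(x_1-1)w=-w$, because the terms in $\partial_1w$ cancel. This is a variant of the classical identity which writes a vector field as a sum of Lie brackets. The lemma is its finite difference version.

\medskip

\begin{proof}[Proof of Lemma 3]
Write $h=\Id+u$. Define $w=\delta^{-1}(\Id+P)^{-1}u$, let $v_0,v_1$ be as above, and put
\[
a_i=\Id+v_i,\qquad b_i=g_{i,\delta}\,a_i\,g_{i,\delta}^{-1},\qquad h'=b_1a_1^{-1}b_0a_0^{-1}h .
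\]
The $v_i$ are supported in $Q$, and $\|v_i\|_r\le C_r\delta^{-1}|h|_r$. In particular $\|v_i\|_2\le C\delta^2$, so $a_i\in G(Q)$ if $\delta_*$ is small. Since $[a_i,g_{i,\delta}]=a_ib_i^{-1}$, the required decomposition of $h$ holds.

On $Q$, the map $g_{i,\delta}$ agrees with the affine map $L_i(x)=x-\delta(x_1-i)e_1$, which sends $Q$ into $Q$. Therefore $b_i\in G(Q)$ and
\begin{equation}\label{conj}
b_i=L_ia_iL_i^{-1}=\Id+(\Id-\delta P)\,(v_i\circ L_i^{-1}).
\end{equation}
It follows that $h'\in G(Q)$. It also follows that each of the five maps $a_0,a_1,b_0,b_1,h$ satisfies $|\cdot|_r\le C_r\delta^{-1}|h|_r$, and in particular $|\cdot|_1\le C\delta^2$. For small $\delta_*$, repeated use of (\ref{tame}) gives $|h'|_r\le C_r\delta^{-1}|h|_r$.

It remains to bound $|h'|_0$. Below, $O(\cdot)$ refers to the supremum norm on $Q$. We have $L_i^{-1}(x)=x+\frac{\delta}{1-\delta}(x_1-i)e_1$. Taylor's formula in (\ref{conj}) thus gives
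\[
a_i-b_i=\delta\big(Pv_i-(x_1-i)\,\partial_1v_i\big)+O(\delta^2\|v_i\|_2).
\]
Summing over $i$ and using (\ref{lie}), we get
\[
(a_0-b_0)+(a_1-b_1)=u+O(\delta^4).
\]
Finally, if $|f|_1$ and $|g|_1$ are $O(\delta^2)$, the mean value inequality gives
\[
fg-\Id=(f-\Id)+(g-\Id)+O(\delta^4),\qquad f^{-1}-\Id=-(f-\Id)+O(\delta^4).
\]
Applying this to the product which defines $h'$, we conclude that
\[
h'-\Id=(b_1-a_1)+(b_0-a_0)+u+O(\delta^4)=O(\delta^4).
\]
This proves the lemma, and with it Theorems 1 and 2.
\end{proof}

\paragraph{Remark.} The same proof gives Theorem 1 when $M$ has a boundary. If $N\ge2$, replace $\R^N$ in the boundary charts by the half-space $\{x_N\ge0\}$, and balls by half-balls centred on its boundary. Take $q$ on that boundary, and use in Section 4 a metric which is a product near $\partial M$. The maps $g_{i,\delta}$ preserve the half-space, and the $v_i$ are tangent to its boundary because $u$ is, so nothing else changes. If $N=1$, a recurrent element is the identity on each interval component, as its orbits there are monotone.

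\appendix

\section{Appendix: the estimates (\ref{tame})}

Write $f=\Id+u$. For $r\le1$, the estimates follow from $fg-\Id=(g-\Id)+u\circ g$ and $f^{-1}-\Id=-u\circ f^{-1}$, together with $\|Dg\|\le2$ and $\|Df^{-1}\|\le2$. For $r\ge2$ we argue by induction, so only the derivative of order $r$ has to be bounded.

Let $\mu=|f|_r+|g|_r$. By (\ref{interp}) with $s=1$, the quantities $|f|_j$ and $|g|_j$, and hence also $\sup\|D^jf\|$ and $\sup\|D^jg\|$, are at most $C_r\,\mu^{(j-1)/(r-1)}$ for $1\le j\le r$. By the chain rule, $D^r(fg)$ is a sum of terms
\[
(D^kf\circ g)(D^{j_1}g,\dots,D^{j_k}g),\qquad j_l\ge1,\quad j_1+\dots+j_k=r .
\]
Since $(k-1)+\sum_l(j_l-1)=r-1$, each term is bounded by $C_r\mu$. This is the first estimate.

For the second, take $g=f^{-1}$ and $\mu=|f|_r$. By the induction hypothesis, the same bounds on $D^jg$ hold for $1\le j<r$. The above sum now vanishes, and its terms with $k\ge2$ are bounded by $C_r\mu$. So the remaining term $(Df\circ g)\,D^rg$ is bounded by $C_r\mu$ too. As $\|(Df)^{-1}\|\le2$, so is $D^rg$.

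\end{document}
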